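\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}
\usepackage{geometry}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{propositionA}[theoremA]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,dx'}
\newcommand{\eps}{\varepsilon}

\title[Regularity of isoperimetric sets with densities]{A short proof of $C^{1,\frac{\alpha}{2-\alpha}}$ regularity for isoperimetric sets with densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beck, Cinti and Seis proved that isoperimetric sets for an $\alpha$-H\"older perimeter density and a H\"older volume density have boundary of class $C^{1,\frac{\alpha}{2-\alpha}}$, outside a set of dimension at most $n-8$. We give a short proof of this theorem by comparison with a harmonic function. The proof uses no continuity of the volume density, and so it removes a hypothesis that those authors expected to be superfluous.
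\end{abstract}

\maketitle

\section{Introduction}

This note deals with the regularity of solutions to the isoperimetric problem with two densities in $\R^n$, $n\ge2$. A \emph{density} is a lower semi-continuous function from $\R^n$ to $(0,+\infty)$. Two densities $f$ and $h$ assign to a measurable set $E\subset\R^n$ the volume and the perimeter
\[
V_f(E)\coloneqq\int_E f\,dx,\qquad P_h(E)\coloneqq\int_{\partial^*E}h\,d\mathcal H^{n-1}.
\]
Here $\partial^*E$ is the reduced boundary, and $P_h(E)=+\infty$ if $E$ does not have locally finite perimeter. A set of finite positive volume is \emph{isoperimetric} if it minimizes $P_h$ among the sets of the same volume. Its perimeter is then finite, by comparison with a ball or with $\R^n$. We always modify it on a null set so that $\partial E=\overline{\partial^*E}$.

For differentiable densities one can work with the Euler--Lagrange equation, see Morgan~\cite{Morgan}. For H\"older densities this equation is not available. The first results in that case are due to Cinti and Pratelli~\cite{CP1,CP2}, for $f=h$, and to Pratelli and Saracco~\cite{PS}, for two densities. In general dimension they rest on Tamanini's theory of almost minimal sets~\cite{Tam}, and they give the following \emph{initial regularity} (see also Remark~\ref{rem_initial}).

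\begin{theoremA}[\cite{CP1,PS,Tam}]\label{thm_initial}
Let $h$ be a locally $\alpha$-H\"older density, $\alpha\in(0,1)$, let $f$ be a locally bounded density, and let $E$ be isoperimetric. Near each point of $\partial^*E$, the set $E$ is in suitable coordinates the subgraph of a $C^{1,\eta}$ function, where $\eta=\alpha/(2n(1-\alpha)+2\alpha)$. The singular set $\partial E\setminus\partial^*E$ is closed, has Hausdorff dimension at most $n-8$, and is empty for $n\le7$.
\end{theoremA}

Taking this as their starting point, Beck, Cinti and Seis raised the exponent to a value that does not depend on the dimension. An exposition of their work is given in~\cite{Cinti}.

\begin{theoremA}[\cite{BCS}]\label{thm_BCS}
If $h\in C^{0,\alpha}$ and $f\in C^{0,\gamma}$ are densities, with $\alpha,\gamma\in(0,1)$, then every isoperimetric set has a boundary of class $C^{1,\alpha/(2-\alpha)}$ outside a singular set of Hausdorff dimension at most $n-8$.
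\end{theoremA}

The exponent $\alpha/(2-\alpha)$ is the sharp one for unconstrained integrals whose integrand is $\alpha$-H\"older in the unknown function, see Phillips~\cite{Phillips} and Giaquinta and Giusti~\cite{GG84}. The authors of~\cite{BCS} expected the H\"older continuity of $f$ to be unnecessary, but left this open. We give a short proof of Theorem~\ref{thm_BCS} which also settles that point.

\begin{theorem}\label{thm_main}
Let $h$ be a locally $\alpha$-H\"older density, $\alpha\in(0,1)$, and let $f$ be a locally bounded density. If $E$ is isoperimetric, then $\partial^*E$ is locally of class $C^{1,\alpha/(2-\alpha)}$, and the singular set $\partial E\setminus\partial^*E$ has Hausdorff dimension at most $n-8$.
\end{theorem}

Let us describe the argument. As in~\cite{BCS}, we use Theorem~\ref{thm_initial} to write $\partial^*E$ locally as the graph of a $C^1$ function $u$, and we estimate the mean oscillation of $Du$. In~\cite{BCS}, $u$ is compared with the solution of a nonlinear problem with a volume constraint. This calls for bounds on a Lagrange multiplier, a regularity theory for the comparison function, and two iterations on exponents. None of these is needed here.

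We compare $u$ with its harmonic replacement on a ball $B_r$. Moving $u$ towards this function changes the volume, and we restore the volume by adding a paraboloid on a larger concentric ball~$B_R$. The Dirichlet energy of the correction carries the factor $(r/R)^{n+1}$. This is the rate at which the oscillation of a harmonic function decays, and it is better than the rate we want to prove. The correction can therefore be absorbed once $R/r$ is a large fixed number. The density $f$ enters only through its upper and lower bounds.

Apart from this choice of scale for the correction, the ingredients are known. Comparison with harmonic functions in the absence of an Euler--Lagrange equation goes back to Giaquinta and Giusti~\cite{GG83}. The way Young's inequality produces the exponent $\alpha/(2-\alpha)$ is familiar from~\cite{GG84,BCS}. Testing minimality with a small multiple of a variation is customary in the harmonic approximation method, see~\cite{DS,SS}. Restoring the volume by a second variation is an idea of Almgren~\cite{Almgren}, adapted to H\"older densities in~\cite{CP1,PS}. Our estimate of the cost of that variation resembles the bound on the multiplier in~\cite{BCS}.

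The rest of the note has three parts:
\begin{itemize}
\item Section~\ref{sec_prelim} recalls two classical facts and sets up the local problem;
\item Section~\ref{sec_comparison} bounds the distance between $u$ and its harmonic replacement;
\item Section~\ref{sec_proof} derives the decay of the oscillation of $Du$, and hence Theorem~\ref{thm_main}.
\end{itemize}

\section{Notation and preliminaries}\label{sec_prelim}

Points of $\R^n$ are written $x=(x',x_n)$, and $B_r(y')$ is an open ball in $\R^{n-1}$. When the center is understood, we write $B_r$ for the ball and $(g)_r$ for the average of a function $g$ over it. Recall that $(g)_r$ minimizes $c\mapsto\int_{B_r}|g-c|^2\dx$. We set
\[
\sigma\coloneqq\frac{\alpha}{2-\alpha}\in(0,\alpha),\qquad a(z)\coloneqq\sqrt{1+|z|^2}.
\]

The two classical facts are Campanato's criterion and the decay estimate for harmonic functions. Both can be found in~\cite[Chapter~III]{Giaquinta}.

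\begin{propositionA}[\cite{Campanato}]\label{prop_Campanato}
Let $g$ be continuous in $B_{2R_0}(0)$. Suppose that, for some constant $L$ and all balls $B_\rho=B_\rho(y')$ with $|y'|<R_0$ and $\rho\le R_0$,
\[
\int_{B_\rho}|g-(g)_\rho|^2\dx\le L\rho^{n-1+2\sigma}.
\]
Then $g\in C^{0,\sigma}_{\rm loc}(B_{R_0}(0))$.
\end{propositionA}

\begin{propositionA}\label{prop_harmonic}
If $g\in L^2(B_r)$ is harmonic and $0<\rho\le r$, then
\[
\int_{B_\rho}|g-(g)_\rho|^2\dx\le c(n)\Big(\frac\rho r\Big)^{n+1}\int_{B_r}|g-(g)_r|^2\dx .
\]
\end{propositionA}

\begin{remark}\label{rem_initial}
The statement of \cite[Theorem~C]{PS} omits the dimension of the singular set, so we recall how Theorem~\ref{thm_initial} is obtained. By \cite[Theorem~A]{PS}, in any fixed ball that carries perimeter of $E$, the volume can be changed by any small $\eps$ at a perimeter cost of at most $C|\eps|^{(n-1+2\eta)/n}$. Given a point of $\partial E$, choose such a ball away from it. For balls $U\subset\R^n$ of small radius $r$ near that point, minimality then yields
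\[
P_h(E;U)\le P_h(F;U)+Cr^{n-1+2\eta}\qquad\text{whenever }E\triangle F\Subset U.
\]
Removing concentric balls from $E$ shows that $P_h(E;U)\le Cr^{n-1}$. As $2\eta\le\alpha$, we may freeze $h$ and obtain the displayed inequality for the Euclidean perimeter, with a larger $C$. For sets with this property, the conclusions of Theorem~\ref{thm_initial} are Tamanini's theorem~\cite{Tam}.
\end{remark}

We now set up the local problem. Let $f,h,E$ be as in Theorem~\ref{thm_main} and fix a point of $\partial^*E$. After a rigid motion, this point is the origin and the outer normal there is $e_n$. Densities are locally bounded away from zero, so there is $M\ge1$ with
\begin{equation}\label{bounds}
M^{-1}\le f\le M,\qquad M^{-1}\le h\le M,\qquad [h]_{C^{0,\alpha}}\le M\qquad\text{in }B_1(0)\times(-1,1).
\end{equation}
Let $\delta\in(0,1)$; its value will be chosen in Section~\ref{sec_proof}. By Theorem~\ref{thm_initial} there is a radius $R_0\le1/4$, depending on $\delta$, such that in the cylinder $Z\coloneqq B_{2R_0}(0)\times(-4R_0,4R_0)$ the set $E$ is the subgraph $\{x_n<u(x')\}$ of a $C^1$ function with
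\begin{equation}\label{flat}
u(0)=0,\qquad |Du|\le\delta\quad\text{in }B_{2R_0}(0).
\end{equation}
From now on all balls $B_\rho$, $B_r$, $B_R$ have radius at most $R_0$ and a common center $y'\in B_{R_0}(0)$. The quantity to be estimated is
\[
\Phi(\rho)\coloneqq\int_{B_\rho}|Du-(Du)_\rho|^2\dx .
\]
The notation $A\lesssim B$ stands for $A\le cB$ with $c=c(n,\alpha,M)$. In particular, $c$ does not depend on $\delta$, on $R_0$, on $y'$ or on the radii.

We call $\varphi\in W^{1,2}_0(B_R)\cap C(\overline{B_R})$ \emph{admissible} if
\[
|\varphi|\le R\qquad\text{and}\qquad \int_{B_R}\int_{u(x')}^{u(x')+\varphi(x')}f(x',x_n)\,dx_n\dx=0 .
\]
Extend such a $\varphi$ by zero and replace $E$ inside $Z$ by the subgraph of $u+\varphi$. Since $|u+\varphi|\le3R_0$, this changes $E$ only in a compact subset of $Z$, and it preserves the volume. Hence
\begin{equation}\label{minimality}
\int_{B_R}h(x',u)\,a(Du)\dx\le\int_{B_R}h(x',u+\varphi)\,a(Du+D\varphi)\dx .
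\end{equation}
(The right-hand side bounds the perimeter of the new set over $B_R$ by the area formula, after mollifying $\varphi$ and using the lower semi-continuity of $P_h$.)

\section{The comparison function and the error estimate}\label{sec_comparison}

We first turn \eqref{minimality} into a substitute for the Euler--Lagrange equation.

\begin{lemma}[Approximate Euler--Lagrange inequality]\label{lem_EL}
If $\varphi$ is admissible in $B_R$, then
\[
-\int_{B_R}Du\cdot D\varphi\dx\lesssim\int_{B_R}|D\varphi|^2\dx+\delta^2\Phi(R)+R^{n-1+2\sigma}.
\]
\end{lemma}

\begin{proof}
The eigenvalues of $D^2a(z)$ lie between $a(z)^{-3}$ and $1$. Thus $a$, which is $1$-Lipschitz, satisfies $a(z+\xi)-a(z)\le Da(z)\cdot\xi+\frac12|\xi|^2$ for all $z,\xi$. Moreover, the map $G(z)\coloneqq Da(z)-z$ is $2\delta$-Lipschitz on $\{|z|\le\delta\}$.

Put $h_0\coloneqq h(y',u(y'))$. By \eqref{bounds}, \eqref{flat} and $|\varphi|\le R$, we have $|h(x',u+\varphi)-h_0|\lesssim R^\alpha$ in $B_R$. Therefore, with $c=c(n,\alpha,M)$,
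\begin{align*}
\MoveEqLeft h(x',u+\varphi)\,a(Du+D\varphi)-h(x',u)\,a(Du)\\
&=h(x',u+\varphi)\big[a(Du+D\varphi)-a(Du)\big]+\big[h(x',u+\varphi)-h(x',u)\big]a(Du)\\
&\le h_0\,Da(Du)\cdot D\varphi+c\big(|D\varphi|^2+R^\alpha|D\varphi|+|\varphi|^\alpha\big).
\end{align*}
Young's inequality, with exponents $\frac2\alpha$ and $\frac2{2-\alpha}$ in the second case, gives
\[
R^\alpha|D\varphi|\le|D\varphi|^2+R^{2\sigma},\qquad
|\varphi|^\alpha=\Big(\frac{|\varphi|}R\Big)^\alpha R^\alpha\le\frac{\varphi^2}{R^2}+R^{2\sigma}.
\]
Integrating, and using \eqref{minimality}, Poincar\'e's inequality and $h_0\ge M^{-1}$, we arrive at
\[
-\int_{B_R}Da(Du)\cdot D\varphi\dx\lesssim\int_{B_R}|D\varphi|^2\dx+R^{n-1+2\sigma}.
\]
Finally, $D\varphi$ has mean zero, so
\[
\int_{B_R}G(Du)\cdot D\varphi\dx=\int_{B_R}\big[G(Du)-G((Du)_R)\big]\cdot D\varphi\dx\le\delta^2\Phi(R)+\int_{B_R}|D\varphi|^2\dx .
\]
The claim is the sum of the last two inequalities.
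\end{proof}

Our comparison function is the harmonic function $v\in u+W^{1,2}_0(B_r)$. It is continuous on $\overline{B_r}$ and equals $u$ on $\partial B_r$. The next lemma is the only place where the volume constraint has to be dealt with.

\begin{lemma}[Error estimate]\label{lem_error}
For $0<r\le R\le R_0$,
\[
\int_{B_r}|Du-Dv|^2\dx\lesssim\Big[\Big(\frac rR\Big)^{n+1}+\delta^2\Big]\Phi(R)+R^{n-1+2\sigma}.
\]
\end{lemma}

\begin{proof}
Let $\psi\coloneqq v-u$ in $B_r$ and $\psi\coloneqq0$ elsewhere, and set $I\coloneqq\int_{B_r}|D\psi|^2\dx$. The maximum principle and \eqref{flat} give $|\psi|\le2r$. Since $v$ is harmonic,
\begin{equation}\label{orthogonal}
\int_{B_r}Du\cdot D\psi\dx=-I.
\end{equation}
We look for an admissible function in $B_R$ of the form
\[
\varphi=s\psi+tq,\qquad\text{where }q(x')\coloneqq1-\frac{|x'-y'|^2}{R^2}.
\]
The number $s\in(0,1]$ will be fixed at the end, depending only on $n,\alpha,M$. Until then no constant depends on it. Note that $\int_{B_R}q\dx$ and $\int_{B_R}|Dq|^2\dx$ are positive dimensional multiples of $R^{n-1}$ and $R^{n-3}$, respectively. Define
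\[
T\coloneqq sM^2\,\frac{\int_{B_r}|\psi|\dx}{\int_{B_R}q\dx}.
\]
Then $T\lesssim sR$, so $s|\psi|+Tq\le R$ if $s$ is small. By \eqref{bounds}, the change of volume
\[
V(t)\coloneqq\int_{B_R}\int_{u}^{u+s\psi+tq}f(x',x_n)\,dx_n\dx
\]
is continuous on $[-T,T]$, and
\[
\pm V(\pm T)\ge \frac TM\int_{B_R}q\dx-Ms\int_{B_r}|\psi|\dx=0 .
\]
Hence $V(t)=0$ for some $t\in[-T,T]$, and with this $t$ the function $\varphi$ is admissible.

By the Cauchy--Schwarz and Poincar\'e inequalities on the small ball $B_r$,
\begin{equation}\label{correction}
t^2\int_{B_R}|Dq|^2\dx\lesssim \frac{s^2}{R^{n+1}}\Big(\int_{B_r}|\psi|\dx\Big)^2\lesssim s^2\Big(\frac rR\Big)^{n+1}I .
\end{equation}
In particular $\int_{B_R}|D\varphi|^2\dx\lesssim s^2I$. Since $Dq$ has mean zero on $B_R$, estimate \eqref{correction} also gives
\[
t\int_{B_R}Du\cdot Dq\dx=t\int_{B_R}\big(Du-(Du)_R\big)\cdot Dq\dx\lesssim s^2I+\Big(\frac rR\Big)^{n+1}\Phi(R).
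\]
Combining these two bounds with \eqref{orthogonal} and Lemma~\ref{lem_EL}, we find
\begin{align*}
sI&=-\int_{B_R}Du\cdot D\varphi\dx+t\int_{B_R}Du\cdot Dq\dx\\
&\lesssim s^2I+\Big[\Big(\frac rR\Big)^{n+1}+\delta^2\Big]\Phi(R)+R^{n-1+2\sigma}.
\end{align*}
We now fix $s=s(n,\alpha,M)$ so small that the term $s^2I$ is absorbed on the left.
\end{proof}

\section{Proof of the regularity result}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The bound on the singular set is part of Theorem~\ref{thm_initial}. We have to show that the function $u$ of Section~\ref{sec_prelim} is of class $C^{1,\sigma}$ near the origin.

Let $0<\rho\le r\le R\le R_0$, and let $v$ be the comparison function on $B_r$. The components of $Dv$ are harmonic. By Proposition~\ref{prop_harmonic} and the minimizing property of averages,
\begin{align*}
\Phi(\rho)&\le2\int_{B_\rho}|Dv-(Dv)_\rho|^2\dx+2\int_{B_r}|Du-Dv|^2\dx\\
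&\lesssim\Big(\frac\rho r\Big)^{n+1}\int_{B_r}|Dv-(Du)_r|^2\dx+\int_{B_r}|Du-Dv|^2\dx\\
&\lesssim\Big(\frac\rho r\Big)^{n+1}\Phi(r)+\int_{B_r}|Du-Dv|^2\dx .
\end{align*}
Lemma~\ref{lem_error} then provides a constant $C=C(n,\alpha,M)$ such that
\begin{equation}\label{decay}
\Phi(\rho)\le C\Big(\frac\rho r\Big)^{n+1}\Phi(r)+C\Big[\Big(\frac rR\Big)^{n+1}+\delta^2\Big]\Phi(R)+CR^{n-1+2\sigma}.
\end{equation}
Write $\nu\coloneqq n-1+2\sigma$. Since $\nu<n+1$, we can choose first $\theta\in(0,1)$ and then $\kappa\in(0,1)$ with
\[
C\theta^{n+1-\nu}\le\tfrac14,\qquad 2C\theta^{-\nu}\kappa^{n+1-\nu}\le\tfrac14 .
\]
We then choose $\delta$ by $\delta^2=\kappa^{n+1}$, which fixes $R_0$. This is legitimate because $C$ depends on neither $\delta$ nor $R_0$. For $\Psi(\rho)\coloneqq\rho^{-\nu}\Phi(\rho)$, inequality \eqref{decay} with $r=\rho/\theta$ and $R=r/\kappa$ becomes
\[
\Psi(\rho)\le\frac14\Psi\Big(\frac\rho\theta\Big)+\frac14\Psi\Big(\frac\rho{\theta\kappa}\Big)+C(\theta\kappa)^{-\nu}\qquad\text{for }0<\rho\le\theta\kappa R_0 .
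\]
On the other hand, \eqref{flat} gives $\Psi(\rho)\le|B_1|\rho^{-2\sigma}$ for all $\rho\le R_0$. So for each $\eps\in(0,R_0)$ the number $S\coloneqq\sup_{[\eps,R_0]}\Psi$ is finite, and it satisfies
\[
S\le\tfrac12S+L,\qquad\text{where }L\coloneqq C(\theta\kappa)^{-\nu}+|B_1|(\theta\kappa R_0)^{-2\sigma}.
\]
The constant $L$ depends on neither $\eps$ nor $y'$. Consequently $\Phi(\rho)\le2L\rho^{n-1+2\sigma}$ for all $\rho\le R_0$ and all centers $y'\in B_{R_0}(0)$. Proposition~\ref{prop_Campanato} yields $Du\in C^{0,\sigma}_{\rm loc}(B_{R_0}(0))$, as required.
\end{proof}

\end{document}
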